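\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\ff}{\mathbf f}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\boldsymbol\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mixed problem without a crease]{On the mixed problem for the Stokes, Brinkman and Lam\'e systems on Lipschitz domains without a crease}
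\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Dirichlet-Neumann problem for the Stokes and Brinkman systems on an arbitrary bounded Lipschitz domain in $\R^3$ with connected boundary. The two parts of the boundary are separated by a curve with piecewise $C^1$ projection, and they may meet at any angle. First, we show that the energy within distance $r$ of this curve decays like $r^{\frac12+\varepsilon}$ away from its corners. Then we prove that the problem is well-posed, with non-tangential maximal function estimates in $L_p$, for $p$ in a neighborhood of $4/3$. If the projection is $C^1$, the range contains $[8/7,4/3]$. For each $p>4/3$ solvability fails on some polyhedron. For $C^1$ projections the method also solves the mixed problem in $L_{6/5}$ for the Lam\'e system with any nonnegative Poisson ratio. Finally, we solve the mixed problem for the semilinear Darcy-Forchheimer-Brinkman system in Besov spaces, with neither a crease nor a smallness condition.
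\end{abstract}

\maketitle

\section{Introduction}

Non-tangential maximal functions give the natural estimates for elliptic boundary value problems with $L_p$ data on Lipschitz domains. For the Stokes and Lam\'e systems, the $L_2$ theory is due to Fabes, Kenig and Verchota \cite{FKV} and to Dahlberg, Kenig and Verchota \cite{DKV}. In $\R^3$, the Dirichlet problem with $H^1_p$ data and the traction problem with $L_p$ data are solvable for all $1<p\le2$. We refer to Dahlberg and Kenig \cite{DK} for the Lam\'e system, to Mitrea and Wright \cite{MW} for the Stokes system, and to Gutt, Kohr, Mikhailov and Wendland \cite{GKMW} for the Brinkman system.

The mixed problem was posed in this setting by Kenig \cite[Problem 3.2.15]{Ke}. Brown \cite{Br} solved it in $L_2$ for the Laplace equation on \emph{creased} domains, where the Dirichlet and Neumann parts meet at an angle less than $\pi$ (see also \cite{MM}). Under this hypothesis, Brown and I.~Mitrea \cite{BM} treated the Lam\'e system, and Brown, I.~Mitrea, M.~Mitrea and Wright \cite{BMMW} the Stokes system. In \cite{GKMW} the result was extended to the Brinkman system with $p$ near $2$, and to the semilinear Darcy-Forchheimer-Brinkman system with small data. The crease gives a sign to the boundary terms in a Rellich identity. It excludes all smooth domains and all reentrant edges along the interface.

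Without a crease, the scalar problem is solvable for $p$ near $1$. This was shown by Lanzani, Capogna and Brown \cite{LCB} in a class of plane domains, and by Ott and Brown \cite{OB} and Taylor, Ott and Brown \cite{TOB} in all dimensions (see also \cite{BC,DU}). The latter proofs use the H\"older continuity of weak solutions. For systems this property is available in the plane, where the Lam\'e and Stokes systems were studied in \cite{OB2,OKB} (see also \cite{KL}). Maz'ya and Rossmann \cite{MR} obtained weighted estimates for the Stokes system in polyhedra. To our knowledge, no exponent $p$ was known for which the $L_p$ mixed problem for the Stokes or Lam\'e system is solvable on non-creased Lipschitz domains in $\R^3$.

In this paper we remove the crease. The domain is Lipschitz with arbitrary constant, and we only require the projection of the interface to be piecewise $C^1$. This includes every Lipschitz polyhedron with connected boundary, with any distribution of the two conditions among its faces. We prove that the mixed problem for the Stokes and Brinkman systems is well-posed for $p$ in an open interval containing $4/3$, and containing $[8/7,4/3]$ if the projection is $C^1$ (Theorem \ref{main}). The number $4/3$ cannot be increased (Theorem \ref{sharp}). For $C^1$ projections we also solve the problem for the Lam\'e system, in a range that always contains $6/5$ when the Poisson ratio is nonnegative (Theorem \ref{lame}). The semilinear result of \cite{GKMW} follows for $p=4/3$, for data of any size and without a crease (Theorem \ref{dfb}). We do not claim that $8/7$ or the range for the Lam\'e system is optimal, and we do not treat general Lipschitz interfaces.

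The main step is a decay estimate for the energy near the interface (Theorem \ref{decay}). We cut the domain along the vertical plane through the interface. On the Dirichlet side we test the system with a half derivative in the vertical direction which looks downwards, and on the Neumann side with one which looks upwards. The error made in joining the two test fields is balanced exactly by the main terms, because the Stokes extensions of a vector field to the two sides of a plane have the same energy. What remains is a nonnegative defect, and by unique continuation it controls the solution.

Testing with translates on Lipschitz domains goes back to Savar\'e \cite{Sa1,Sa2}, and one-sided multipliers belong to the Wiener-Hopf method \cite{Es}. The exponent $1/4$ is known for systems in plane angles, where Tsopanopoulos \cite{Ts} derived it from numerical ranges of matrix powers. The reduction to pure boundary conditions on Whitney cubes follows \cite{OB}, and the passage from local decay to $L_p$ bounds is in the spirit of Shen \cite{Sh}.

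\section{Functional setting and auxiliary results}

\subsection{\bf Lipschitz domains and dissections}
Except in Section \ref{model}, $\Omega\subset\R^3$ is a bounded Lipschitz domain with connected boundary and outward unit normal $\boldsymbol\nu$. For a fixed large $\kappa$ and $y\in\partial\Omega$, let
\[
M(w)(y)=\sup\{|w(x)|:x\in\Omega,\ |x-y|<\kappa\dist(x,\partial\Omega)\}.
\]
We write $a\lesssim b$ for $a\le Cb$, and $p'=p/(p-1)$. There are $r_0\in(0,1)$ and $K\ge2$ such that, for $y\in\partial\Omega$ and $r\le r_0$, a coordinate cylinder centered at $y$ cuts out of $\Omega$ a starlike Lipschitz domain $T(y,r)$ with
\[
\Omega\cap B(y,r)\subset T(y,r)\subset\Omega\cap B(y,Kr).
\]
The Lipschitz characters of the domains $r^{-1}T(y,r)$ are uniformly controlled. We use the standard inequality $\|w\|_{L_{3p/2}(\Omega)}\lesssim\|M(w)\|_{L_p(\partial\Omega)}$ and its local consequence
\begin{equation}\label{emb}
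\|w\|_{L_{3/2}(\Omega\cap B(y,r))}\lesssim r^{2-\frac2p}\|M(w)\|_{L_p(\partial\Omega\cap B(y,Kr))},\qquad p>1.
\end{equation}

\begin{definition}\label{diss}
A \emph{dissection} is a partition $\partial\Omega=S_D\cup\Gamma\cup S_N$ in which $S_D$ and $S_N$ are nonempty, relatively open, and have the common boundary $\Gamma$. An \emph{$(L,\eta)$-chart of radius $r$} at $z\in\Gamma$ consists of orthonormal coordinates centered at $z$ and functions $\varphi$, $\psi$, vanishing at $0$ and with Lipschitz constants at most $L$ and $\eta$, such that inside $B(z,r)$
\[
\Omega=\{x_3>\varphi(x_1,x_2)\},\quad S_D=\partial\Omega\cap\{x_1<\psi(x_2)\},\quad S_N=\partial\Omega\cap\{x_1>\psi(x_2)\}.
\]
The dissection is \emph{piecewise $C^1$} if $\Gamma$ has finitely many components, none of them a point, and there are a number $L$ and a finite set $\V\subset\Gamma$ with the following property. For each $\eta>0$ there is $c>0$ such that every $z\in\Gamma\setminus\V$ has an $(L,\eta)$-chart of radius $c\,d(z)$, where $d(z)=\min\{1,\dist(z,\V)\}$. The dissection is $C^1$ if $\V=\emptyset$, in which case $d\equiv1$.
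\end{definition}

\begin{remark}\label{thick}
An admissible patch in the sense of \cite{MM,GKMW} is described by such charts with a Lipschitz function $\psi$. If $\psi$ is $C^1$ or piecewise $C^1$, a rotation about the $x_3$-axis shows that Definition \ref{diss} holds, with $\V$ the set of corners. The curve $\Gamma$ itself is then only Lipschitz. If $S_D$ and $S_N$ are made of faces of a Lipschitz polyhedron, we take for $\V$ the vertices on $\Gamma$, and $\psi=0$.

For $z\in\Gamma$ and small $r$, the component of $\Gamma$ through $z$ contains a point $z'\in B(z,r/2)$ with $d(z')\gtrsim r$. Hence, after decreasing $r_0$, both $S_D\cap B(z,r)$ and $S_N\cap B(z,r)$ contain surface balls of radius comparable to $r$ for all $r\le r_0$.
\end{remark}

From now on the dissection is piecewise $C^1$. We put $\delta(x)=\dist(x,\Gamma)$ and, for $A\subset\Gamma$, $A(r)=\{x\in\R^3:\dist(x,A)<r\}$. The space $H^1_p(S_D)$ consists of the restrictions of functions in $H^1_p(\partial\Omega)$. Target spaces are omitted from the notation.

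\subsection{\bf The Brinkman system and weak solutions}
Let $\alpha\ge0$ and consider
\begin{equation}\label{brink}
\triangle\bu-\alpha\bu-\nabla\pi=\mathbf 0,\qquad\dv\bu=0\quad\text{in }\Omega.
\end{equation}
For $\alpha=0$ this is the Stokes system. For $U=(\bu,\pi)$, let $\E(\bu)$ be the symmetric part of $\nabla\bu$, let $\bs(U)=2\E(\bu)-\pi\mathbb I$, and let $\bt(U)=\bs(U)\boldsymbol\nu$ be the traction. Set $\X=\{\bw\in H^1(\Omega):\bw=\mathbf 0\text{ on }S_D\}\times L_2(\Omega)$ and, for $W=(\bw,\varpi)$,
\[
\B(U,W)=\int_\Omega\big(2\E(\bu):\E(\bw)+\alpha\bu\cdot\bw-\pi\dv\bw-\varpi\dv\bu\big)dx.
\]
This form is symmetric. It defines an isomorphism $\X\to\X'$, by Korn's inequality and because the divergence maps the first factor of $\X$ onto $L_2(\Omega)$. For $O\subset\R^3$ we write
\[
e(O)=e_U(O)=\int_{\Omega\cap O}(|\nabla\bu|^2+\pi^2)\,dx.
\]
We say that $U$ is \emph{null} in an open set $O$ if $U\in H^1\times L_2$ on $\Omega\cap O$, $\bu=\mathbf 0$ on $S_D\cap O$, and $\B(U,W)=0$ for all $W\in\X$ with compact support in $O$.

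Let $z\in\Gamma$, $r\le r_0$ and $T=T(z,r)$. By Remark \ref{thick} and the inequalities of Korn and Poincar\'e, fields vanishing on $S_D\cap\partial T$ satisfy
\begin{equation}\label{korn}
r^{-1}\|\bu\|_{L_2(T)}+\|\nabla\bu\|_{L_2(T)}\lesssim\|\E(\bu)\|_{L_2(T)},\qquad\|\bu\|_{L_3(T)}\lesssim\|\nabla\bu\|_{L_{3/2}(T)}.
\end{equation}
Moreover, each $\varpi\in L_2(T)$ is the divergence of some $\bw\in H^1(T)$ with $\bw=\mathbf 0$ on $\partial T\setminus S_N$ and $\|\nabla\bw\|_{L_2}\lesssim\|\varpi\|_{L_2}$. Indeed, a smooth field with nonzero flux through a surface ball in $S_N$ removes the mean of $\varpi$, and then Bogovski\u\i's operator applies \cite[Section III.3]{Ga}. In particular, the mixed Stokes problem in $T$ with Dirichlet part $\partial T\setminus S_N$ is well-posed in $H^1\times L_2$, with uniform constants.

\begin{lemma}\label{point}
There is $\vartheta>0$ with the following property. If $z\in\Gamma$, $R\le r_0$ and $U$ is null in $B(z,R)$, then
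\begin{align}
e(B(z,r))&\lesssim r^{-1}\|\bu\|_{L_2(\Omega\cap B(z,2Kr))}\,e\big(B(z,2Kr)\setminus B(z,r)\big)^{1/2},&&2K^2r\le R,\label{cacc}\\
e(B(z,r))&\lesssim(r/R)^{2\vartheta}e(B(z,R)),&&r\le R.\label{pdec}
\end{align}
\end{lemma}
\begin{proof}
Let $T=T(z,r)$. Testing with a field $\bw$ as above with $\dv\bw=\pi$ in $T$, and using \eqref{korn}, we get $e(T)\lesssim\|\E(\bu)\|^2_{L_2(T)}$. Testing with $\zeta^2\bu$, where $\zeta=1$ on $B(z,Kr)$ and $\zeta$ is supported in $B(z,2Kr)$, then gives \eqref{cacc}. By \eqref{cacc} and \eqref{korn}, the ratio $\theta=e(B(z,r))/e(B(z,2K^2r))$ satisfies $\theta\le C(1-\theta)^{1/2}$. So $\theta$ is bounded away from $1$, and iteration gives \eqref{pdec}.
\end{proof}

\subsection{\bf The Dirichlet and Neumann problems}
Put $\MM(U)=M(|\bu|+|\nabla\bu|+|\pi|)$. The next result is in \cite[Chapter 9]{MW} for $\alpha=0$ and in \cite[Theorems 5.1 and 5.5]{GKMW} for $\alpha>0$. Item (iii) is \cite[Theorem 5.2]{GKMW}.

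\begin{theorem}\label{pure}
Let $1<p\le2$ and $\alpha\ge0$.
\begin{itemize}
\item[(i)] If $\bh\in H^1_p(\partial\Omega)$ and $\int_{\partial\Omega}\bh\cdot\boldsymbol\nu\,d\sigma=0$, then \eqref{brink} has a solution with non-tangential trace $\bh$ and $\|\MM(U)\|_{L_p}\lesssim\|\bh\|_{H^1_p}$.
\item[(ii)] Let $\bg\in L_p(\partial\Omega)$, orthogonal to the rigid motions if $\alpha=0$. Then \eqref{brink} has a solution with non-tangential traction $\bg$ and $\|\MM(U)\|_{L_p}\lesssim\|\bg\|_{L_p}$.
\item[(iii)] If $U$ solves \eqref{brink} and $\MM(U)\in L_p(\partial\Omega)$, then $\bu$, $\nabla\bu$, $\pi$ have non-tangential limits a.e., the trace of $\bu$ is in $H^1_p(\partial\Omega)$, and $U\in B^{1+1/p}_{p,2}(\Omega)\times B^{1/p}_{p,2}(\Omega)$.
\end{itemize}
\end{theorem}

In the situation of (iii), approximation of $\Omega$ by smooth subdomains \cite[Lemma 2.2]{GKMW} gives Green's formula
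\begin{equation}\label{green}
\B(U,W)=\int_{\partial\Omega}\bt(U)\cdot\bw\,d\sigma
\end{equation}
for Lipschitz $\bw$ and bounded $\varpi$. If $\MM(U)\in L_{4/3}(\partial\Omega)$, then $U\in H^1\times L_2$ and \eqref{green} extends to all $W\in H^1\times L_2$.

We also need the usual local form of the $L_2$ theory. Let $\MM_r(U)(y)$ be defined like $\MM(U)(y)$, with the supremum restricted to $|x-y|<r$.

\begin{lemma}\label{loc}
Let $y\in\partial\Omega$, $r\le r_0/8$ and $O=B(y,8Kr)$. Assume that $O\cap\Gamma=\emptyset$ and that $U$ is null in $O$. Then
\[
\int_{\partial\Omega\cap B(y,r)}\MM_r(U)^2d\sigma\lesssim r^{-1}\int_{\Omega\cap O}(|\bu|^2+|\nabla\bu|^2+\pi^2)\,dx,
\]
and the homogeneous boundary condition holds non-tangentially a.e. on $\partial\Omega\cap B(y,r)$.
\end{lemma}
\begin{proof}
Subtract from $U$ the Stokes volume potential of $\alpha\bu$ over $T(y,5r)$. Its velocity gradient and its pressure are continuous and bounded by $Cr^{1/2}\|\bu\|_{L_6(T(y,5r))}$, so it satisfies the estimate. The difference solves the Stokes system in $T(y,t)$ for $3r<t<4r$. The part of $\partial T(y,t)$ on $\partial\Omega$ lies entirely in $S_D$ or entirely in $S_N$. By Fubini's theorem, for a.e. $t$ the difference has trace in $H^1_2(\partial T(y,t))$ in the first case, and traction in $L_2(\partial T(y,t))$ in the second. The mean over $t$ of the squared $L_2$ norm of the tangential gradient, respectively of the traction, is bounded by the right-hand side. Now apply the $L_2$ estimates of \cite{FKV,DKV} in $T(y,t)$, with the uniqueness of $H^1$ solutions. The undetermined constants and rigid motions are controlled by the volume integral.
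\end{proof}

\section{The Stokes system on a graph domain with a plane interface}\label{model}

In this section $\alpha=0$ and $\Omega=\{x_3>\varphi(x_1,x_2)\}$, where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $L$. We put $H_\pm=\{\pm x_1>0\}$, $\Pi=\{x_1=0\}$ and
\[
S_D=\partial\Omega\cap H_-,\qquad S_N=\partial\Omega\cap H_+,\qquad\Gamma=\partial\Omega\cap\Pi.
\]
Inequalities \eqref{korn} and \eqref{cacc} hold for all radii, and all constants depend only on $L$. A field which vanishes on $S_D$ is extended by zero from $\Omega\cap H_-$ to $H_-$. This preserves $H^1$ regularity.

\subsection{\bf An estimate with one-sided half derivatives}

\begin{lemma}\label{defect}
Let $(\bv,\pi)$ be null in $B(0,3K)$. Then there is a velocity field $\bu_-$, solving the Stokes system in the whole half-space $H_-$, such that
\begin{equation}\label{def-est}
\int_{H_-\cap B(0,2)}|\E(\bv-\bu_-)|^2\delta^{-1/2}dx\lesssim e(B(0,3K)).
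\end{equation}
\end{lemma}
\begin{proof}
We normalize $e(B(0,3K))=1$.

\emph{Step 1: localization.} Choose $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,2)$, and put
\[
\bu=\chi\bv,\qquad G=\E(\bu)-\chi\E(\bv)=\tfrac12(\bv\otimes\nabla\chi+\nabla\chi\otimes\bv).
\]
Then $\dv\bu=\tr G$. By \eqref{korn}, $\bu$ and $G$ are bounded in $H^1(\Omega)$, and their extensions by zero are bounded in $H^1(H_-)$. Let $\tilde\bu$ and $\tilde G$ be bounded extensions from $H^1(\Omega)$ to $H^1(\R^3)$. Let $\ff\in H^{1/2}(\Pi)$ be the trace on $\Pi$ of $\bu\in H^1(H_-)$. It agrees with the trace of $\tilde\bu$ on $\Pi\cap\Omega$.

Let $(\bu_\pm,\pi_\pm)$ be the Stokes extensions of $\ff$ to $H_\pm$ from Appendix \ref{app}. The norms of $\nabla\bu_\pm$ and $\pi_\pm$ in $L_2(H_\pm)$, and of $\bu_\pm$ in $L_2(H_\pm\cap\{|x_1|<3\})$, are bounded.

\emph{Step 2: the multiplier.} For $t>0$ let $m$ be the Fourier multiplier in the variable $x_3$ with symbol
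\[
m(\tau)=\Big(\frac{i\tau}{1+it\tau}\Big)^{1/2},\qquad\mu(\tau)=\operatorname{Re}m(\tau).
\]
It maps real functions to real functions, and
\begin{equation}\label{symb}
|m(\tau)|\le|\tau|^{1/2},\qquad|\operatorname{Im}m(\tau)|\le\mu(\tau),\qquad\lim_{t\to0}\mu(\tau)=|\tau/2|^{1/2}.
\end{equation}
The symbol is bounded and analytic in $\{\operatorname{Im}\tau<0\}$. By the Paley-Wiener theorem, $m$ preserves the functions supported in any half-line $[c,\infty)$. Hence the values of $m^*g$ on $(c,\infty)$ depend only on the values of $g$ there. Applying this on vertical lines, we see that $m$ preserves vanishing outside $\Omega$, and that $m^*g$ in $\Omega$ depends only on $g$ in $\Omega$. Below, $O(1)$ denotes quantities bounded independently of $t$.

\emph{Step 3: the test field.} Define
\[
\bw=m\bu\ \text{ in }\Omega\cap H_-,\qquad\bw=m\bu_++m^*(\tilde\bu-\bu_+)\ \text{ in }\Omega\cap H_+.
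\]
Then $\bw=\mathbf 0$ on $S_D$. Since $\tilde\bu-\bu_+$ vanishes on $\Pi\cap\Omega$, so does $m^*(\tilde\bu-\bu_+)$. Both traces of $\bw$ on $\Pi\cap\Omega$ therefore equal $m\ff$, and $\chi\bw$ is an admissible test field. It gives
\begin{equation}\label{test}
2\int_\Omega\chi\E(\bv):\E(\bw)\,dx=\int_\Omega\chi\pi\dv\bw\,dx-\int_\Omega\big(\bs(\bv,\pi)\nabla\chi\big)\cdot\bw\,dx.
\end{equation}
We have $\dv\bw=m\tr G$ in $\Omega\cap H_-$ and $\dv\bw=m^*\tr\tilde G$ in $\Omega\cap H_+$. By \eqref{symb}, $m$ and $m^*$ map $H^1$ into $L_2$ uniformly in $t$. So the right-hand side of \eqref{test} is $O(1)$.

Let $S$ be equal to $\chi\E(\bv)$ in $\Omega\cap H_+$ and to zero in the rest of $H_+$. In $\Omega\cap H_+$ we have $\E(\tilde\bu)=S+\tilde G$, and hence
\[
\E(\bw)=m^*S+m^*\tilde G+(m-m^*)\E(\bu_+).
\]
In $H_-$ we have $\chi\E(\bv)=\E(\bu)-G$ and $\E(\bw)=m\E(\bu)$. Write $\langle\cdot,\cdot\rangle_\pm$ for the scalar product of $L_2(H_\pm)$. Both $\langle S,m^*\tilde G\rangle_+$ and $\langle m^*G,\E(\bu)\rangle_-$ are $O(1)$. Thus \eqref{test} becomes
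\begin{equation}\label{ident}
\langle\E(\bu),m\E(\bu)\rangle_-+\langle S,m^*S\rangle_++\langle S,(m-m^*)\E(\bu_+)\rangle_+=O(1).
\end{equation}

\emph{Step 4: the balance.} Put $\|F\|_\pm^2=\langle F,\mu F\rangle_\pm$. The first two terms of \eqref{ident} equal $\|\E(\bu)\|_-^2$ and $\|S\|_+^2$. By Plancherel's theorem and \eqref{symb}, the third has modulus at most
\[
2\|S\|_+\|\E(\bu_+)\|_+\le\|S\|_+^2+\|\E(\bu_+)\|_+^2.
\]
By \eqref{equal}, $\|\E(\bu_+)\|_+=\|\E(\bu_-)\|_-$. Consequently
\begin{equation}\label{bal}
\|\E(\bu)\|_-^2-\|\E(\bu_-)\|_-^2\le C.
\end{equation}
The field $\bu^\circ=\bu-\bu_-$ vanishes on $\Pi$ and has divergence $\tr G$. Testing the Stokes system for $\bu_-$ with $\mu\bu^\circ$ gives
\[
2\langle\E(\bu_-),\mu\E(\bu^\circ)\rangle_-=\langle\pi_-,\mu\tr G\rangle_-=O(1).
\]
So \eqref{bal} yields $\|\E(\bu^\circ)\|_-^2\le C$. Letting $t\to0$ and using Fatou's lemma, we find that $|\partial_3|^{1/4}\E(\bu^\circ)$ is bounded in $L_2(H_-)$.

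Finally, we apply on each vertical line the Hardy inequality \cite{He}
\[
\int_\R|g(x_3)|^2|x_3-c|^{-1/2}dx_3\lesssim\int_\R|\tau|^{1/2}|\hat g(\tau)|^2d\tau
\]
with $c=\varphi(0,x_2)$. Since $|x_3-\varphi(0,x_2)|\le(1+L)\delta(x)$, this proves \eqref{def-est}.
\end{proof}

\subsection{\bf Decay of the energy}
Across $S_D$, the extension of $\bv$ by zero cannot be close to a solution unless $\bv$ is small. The next lemma makes this precise. Put $K_1=2K^2$.

\begin{lemma}\label{ucp}
For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $z\in\Gamma$, $(\bv,\pi)$ is null in $B=B(z,K_1r)$, and $\bu_-$ is a Stokes velocity field in $H_-\cap B$, then
\[
e(B(z,r))\le\varepsilon\,e(B)+C_\varepsilon\int_{H_-\cap B}|\E(\bv-\bu_-)|^2dx.
\]
\end{lemma}
\begin{proof}
We may assume $z=0$ and $r=1$. If the claim fails, there are graphs $\varphi_k$, null pairs $(\bv_k,\pi_k)$ and Stokes fields $\bu_k$ such that
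\[
e_k(B)=1,\qquad e_k(B(0,1))\ge\varepsilon,\qquad\|\E(\bv_k-\bu_k)\|_{L_2(H_-\cap B)}\to0.
\]
Let $Z$ be the cylinder which defines $T_k=T(0,2K)$ for all these graphs. By \eqref{korn}, the norms of $\bv_k$ in $H^1(T_k)$ and in $H^1(Z\cap H_-)$ are bounded. Along a subsequence, $\varphi_k\to\varphi$ locally uniformly, and $\bv_k$ converges to a field $\bv$ weakly in $H^1(Z\cap H_-)$ and locally in $L_2$ on $T=Z\cap\{x_3>\varphi\}$.

Stokes velocity fields are biharmonic. Since $\E(\bu_k)\to\E(\bv)$ weakly in $L_2(Z\cap H_-)$, the matrix $\E(\bv)$ is biharmonic, hence analytic, in $Z\cap H_-$. But $\bv$ vanishes on the open part of this set below the graph. So $\E(\bv)=0$, and then $\bv=\mathbf 0$, in $Z\cap H_-$. The field $\bv$ is also biharmonic in the connected set $T$, and therefore vanishes there. As $\|\bv_k\|_{L_6(T_k)}$ is bounded, it follows that $\|\bv_k\|_{L_2(T_k)}\to0$. Now \eqref{cacc} gives $e_k(B(0,1))\to0$, a contradiction.
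\end{proof}

\begin{proposition}\label{flat}
If $A\subset\Gamma$ and $(\bv,\pi)$ is null in $A(R)$, then
\[
e(A(\theta R))\lesssim\frac{\theta^{1/2}}{\log(2/\theta)}\,e(A(R)),\qquad0<\theta\le1.
\]
\end{proposition}
\begin{proof}
Suppose first that $A\subset B(0,1)$ and that the pair is null in $B(0,3K)$. Take $\bu_-$ from Lemma \ref{defect}, put $a_j=e(A(2^{-j}))$, and fix $j_0$ with $2^{j_0}\ge2K_1$. For $j\ge j_0$, choose a maximal $2^{-j}$-separated subset $\{z_i\}$ of $A$. The balls $B(z_i,2^{1-j})$ cover $A(2^{-j})$. Their $K_1$-fold dilates lie in $A(2^{j_0-j})\subset B(0,2)$ and have overlap at most $C_0=C_0(L)$. By Lemma \ref{ucp},
\[
a_j\le C_0\varepsilon\,a_{j-j_0}+C_0C_\varepsilon\int_{H_-\cap A(2^{j_0-j})}|\E(\bv-\bu_-)|^2dx.
\]
Choose $\varepsilon$ so that $C_0\varepsilon2^{j_0/2}\le1/2$. Multiply by $2^{j/2}$, sum over $j_0\le j\le J$, and absorb the first term on the right. By \eqref{def-est}, on letting $J\to\infty$,
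\[
\sum_{j\ge0}2^{j/2}a_j\lesssim e(B(0,3K)).
\]

In the general case, cover $A$ by balls of radius $R/(3K)$ whose centers form a maximal separated subset of $A$. Rescale the last estimate to each ball and add. With $\omega(r)=r^{-1/2}e(A(r))$ we obtain
\begin{equation}\label{dini}
\int_0^R\omega(r)\frac{dr}r\lesssim\omega(R).
\end{equation}
The same holds with any $t\le R$ in place of $R$. Since $e(A(r))$ increases with $r$, this implies $\omega(r)\lesssim\omega(t)$ for $r\le t\le R$. Integrating against $dt/t$ over $(r,R)$ and using \eqref{dini} again, we get $\omega(r)\log(2R/r)\lesssim\omega(R)$.
\end{proof}

\section{Estimates near the interface for the Brinkman system}\label{near}

We return to a bounded domain with a piecewise $C^1$ dissection, and to $\alpha\ge0$.

\subsection{\bf Decay beyond the exponent $1/4$}

\begin{theorem}\label{decay}
There are $s\in(\frac14,\frac12)$, depending only on $L$, and $c>0$ with the following property. If $A\subset\Gamma$, $0<r\le R\le c\inf_Ad$, and $U$ is null in $A(R)$, then
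\[
e(A(r))\lesssim(r/R)^{2s}e(A(R)).
\]
\end{theorem}
\begin{proof}
Let $\eta\le1$, to be chosen below. For $c$ small, every $z\in A$ has an $(L,\eta)$-chart of radius $R$, and $\alpha R^2\le\eta$. Fix $z\in A$ and $t\le R$. The map $\Phi(x)=(x_1-\psi(x_2),x_2,x_3)$ preserves volume and satisfies $|D\Phi-\mathbb I|\le\eta$. It transforms the chart into the configuration of Section \ref{model}, with Lipschitz constant $2L$. Let $K$ be the constant of that configuration, let $\rho=t/(16K)$, and let $T=T(0,4\rho)$ in the new variables.

The pair $U\circ\Phi^{-1}$ satisfies the weak Stokes equations in $T$ up to an error. By the change of variables and \eqref{korn}, this error is a functional of size at most
\[
C\eta\,e(B(z,t))^{1/2}\big(\|\nabla\bw\|_{L_2(T)}+\|\varpi\|_{L_2(T)}\big)
\]
on the test pairs with $\bw=\mathbf 0$ on $\partial T\setminus S_N$. Let $U_1$ solve the mixed Stokes problem in $T$ with this functional as datum. Its energy is at most $C\eta^2e(B(z,t))$, and $U\circ\Phi^{-1}-U_1$ is null for the Stokes system in $B(0,4\rho)$. Put $A_z=\Gamma\cap B(z,\rho)$, and apply Proposition \ref{flat} to $\Phi(A_z)$ with radius $2\rho$. This gives
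\[
e(A_z(\theta\rho))\le C\Big(\frac{\theta^{1/2}}{\log(2/\theta)}+\eta^2\Big)e(B(z,t)),\qquad C=C(L).
\]
Sum over a maximal $\rho$-separated set of points $z\in A$. The balls $B(z,t)$ lie in $A(t)$ and have bounded overlap. We may therefore choose first $\theta$ and then $\eta$, depending only on $L$, so that $\theta_1=\theta/(16K)$ satisfies
\[
e(A(\theta_1t))\le\tfrac12\theta_1^{1/2}e(A(t))\qquad\text{for all }t\le R.
\]
Iteration proves the theorem.
\end{proof}

\subsection{\bf Estimates on Whitney cubes}
Fix a large number $N$, depending on $K$ and $\operatorname{diam}\Omega/r_0$. Consider the maximal dyadic cubes $Q$ whose side $\ell_Q$ satisfies $N\ell_Q\le\dist(Q,\Gamma)$. They also satisfy $\dist(Q,\Gamma)\le3N\ell_Q$. Let $\W$ be the family of those for which $2Q$ meets $\overline\Omega$. Choose smooth functions $\chi_Q$ supported in $2Q$, with $|\nabla\chi_Q|\lesssim\ell_Q^{-1}$ and $\sum_\W\chi_Q=1$ on $\overline\Omega\setminus\Gamma$. Let $z_Q$ be a point of $\Gamma$ nearest to $Q$, and put
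\[
|U|_Q=\ell_Q^{-1}\|\bu\|_{L_2(\Omega\cap3Q)}+\|\nabla\bu\|_{L_2(\Omega\cap3Q)}+\|\pi\|_{L_2(\Omega\cap3Q)}.
\]
Sobolev's inequality gives $\|\bu\|_{L_3(\Omega\cap2Q)}\lesssim\ell_Q^{1/2}|U|_Q$. If $\bu=\mathbf 0$ on $S_D$ and $\ell_Q$ is small, then \eqref{korn} gives
\begin{equation}\label{ball}
|U|_Q^2\lesssim e(B(z_Q,C_1\ell_Q)).
\end{equation}
In particular, $|U|_Q\lesssim\|U\|_\X$ for all $Q\in\W$ and $U\in\X$. For $1<q<\infty$ define
\[
s_q=s-\Big(\frac1q-\frac12\Big)_+,\qquad b(q)=\begin{cases}s_q&\text{if }\V=\emptyset,\\ \min\{s_q,\vartheta\}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{level}
Let $b<b(q)$. There is $c_*>0$ such that, if $z\in\Gamma$, $R\le r_0$, $r\le c_*R$ and $U$ is null in $B(z,R)$, then
\[
\Big(\sum_{\ell_Q=r,\ z_Q\in B(z,R/2)}|U|_Q^q\Big)^{1/q}\lesssim(r/R)^b\,e(B(z,R))^{1/2}.
\]
\end{lemma}
\begin{proof}
Suppose that $y\in\Gamma$, that $t/d(y)$ and $r/t$ are small, and that $U$ is null in $B(y,t)$. In this ball $\Gamma$ is a Lipschitz curve, so $O(t/r)$ cubes of side $r$ have $z_Q\in B(y,t/2)$. Their balls in \eqref{ball} have bounded overlap. By Theorem \ref{decay}, the $\ell^2$ norm of the corresponding numbers $|U|_Q$ is at most $C(r/t)^se(B(y,t))^{1/2}$. By H\"older's inequality, their $\ell^q$ norm is at most $C(r/t)^{s_q}e(B(y,t))^{1/2}$.

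The points $z_Q$ with $d(z_Q)\ge R/10$ are covered by boundedly many such balls with $t\simeq R$. This settles the case $\V=\emptyset$. Next, let $\rho$ be dyadic with $Cr\le\rho\le R/10$, where $C$ is large. The points with $\rho\le d(z_Q)<2\rho$ are covered by boundedly many such balls with $t\simeq\rho$, each within distance $3\rho$ of a point of $\V$. By \eqref{pdec}, they contribute at most
\[
C(r/\rho)^{s_q}(\rho/R)^\vartheta e(B(z,R))^{1/2}.
\]
The remaining cubes have $d(z_Q)\lesssim r$. Their number is bounded, and by \eqref{pdec} they contribute at most $C(r/R)^\vartheta e(B(z,R))^{1/2}$. Summing over $\rho$ costs a factor $\log(R/r)$, which is absorbed since $b<b(q)$.
\end{proof}

From now on we put $\gamma=\frac2p-\frac32$ and assume
\begin{equation}\label{range}
\frac4{3+2s}<p<\frac1{1-s},\qquad\text{and}\quad|\gamma|<\vartheta\ \text{ if }\V\ne\emptyset.
\end{equation}
Since $\frac14<s<\frac12$, this defines an open subinterval of $(1,2)$ containing $4/3$. It contains $[8/7,4/3]$ if $\V=\emptyset$. We have $s_p+\gamma=s+\frac1p-1>0$ and $s_{p'}-\gamma=s-\gamma>0$. So we can fix $b<b(p)$ and $b'<b(p')$ with
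\begin{equation}\label{bb}
b+\gamma>0,\qquad b'-\gamma>0.
\end{equation}

\begin{proposition}\label{schur}
Assume \eqref{range}. Let $F_Q\in\X'$, with only finitely many of them nonzero, satisfy $|F_Q(W)|\le f_Q|W|_Q$. Then the solution $U\in\X$ of $\B(U,\cdot)=\sum F_Q$ satisfies
\[
\sum_{Q\in\W}\big(\ell_Q^\gamma|U|_Q\big)^p\lesssim\sum_{Q\in\W}\big(\ell_Q^\gamma f_Q\big)^p.
\]
\end{proposition}
\begin{proof}
For a dyadic cube $I$, let $\W(I,r)$ be the set of $Q\in\W$ with $Q\subset I$ and $\ell_Q=r$. Given $Q,Q'\in\W$ of sides $r,r'$, let $I,I'$ be their dyadic ancestors of side $\max\{r,r'\}$ if these touch. Otherwise let $I,I'$ be the largest ancestors of equal side which do not touch. This splits $\W\times\W$ into blocks $\W(I,r)\times\W(I',r')$. In each block $I$ and $I'$ have a common side $R\lesssim1$ and distance $O(R)$, and either $\max\{r,r'\}=R$ or $\dist(I,I')\ge R$.

Fix a block, and let $U^I$ be the solution with datum $\sum_{\W(I,r)}F_Q$. We claim that
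\begin{equation}\label{block}
\Big(\sum_{\W(I',r')}|U^I|_{Q'}^p\Big)^{1/p}\lesssim\Big(\frac rR\Big)^{b'}\Big(\frac{r'}R\Big)^bf,\qquad f=\Big(\sum_{\W(I,r)}f_Q^p\Big)^{1/p}.
\end{equation}
Choose $c_1\in(0,\frac18)$ so that $c_1R\le r_0$ and so that, whenever $Q\subset I$ and $\ell_Q\le c_1R$, both $3Q$ and $z_Q$ lie within $R/4$ of $I$. Call the family $\W(I,r)$ \emph{fine} if $r\le c_*c_1R$, where we assume $c_*\le1$. A family which is not fine has boundedly many members. If $\W(I,r)$ is fine, cover its points $z_Q$ by boundedly many balls of radius $c_1R/2$ centered at some of them, and let $O$ be the union of the doubled balls. Define $O'$ in the same way if $\W(I',r')$ is fine.

The set $O'$ misses every cube $3Q$ with $Q\in\W(I,r)$. Indeed, if $r\ge c_1R$ this follows from $\dist(3Q,\Gamma)\ge r$, and otherwise from $\dist(I,I')\ge R$. In the same way $O$ misses every $3Q'$. If both families are fine, then $O\cap O'=\emptyset$.

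If $\W(I',r')$ is fine, then $U^I$ is null in $O'$, and we define the seminorm $\mathfrak n(W)=e_W(O')^{1/2}$. Otherwise we put $\mathfrak n(W)=\sum_{\W(I',r')}|W|_{Q'}$. In both cases $\mathfrak n(W)\lesssim\|W\|_\X$, and the left-hand side of \eqref{block} is at most $C(r'/R)^b\mathfrak n(U^I)$. In the first case this is Lemma \ref{level}.

If $\W(I,r)$ is not fine, then $\mathfrak n(U^I)\lesssim\|U^I\|_\X\lesssim f$, and \eqref{block} follows. If it is fine, the Hahn-Banach theorem gives a functional $F'$ with $|F'|\le\mathfrak n$ and $F'(U^I)=\mathfrak n(U^I)$. The solution $U'$ of $\B(U',\cdot)=F'$ is bounded in $\X$ and null in $O$. By the symmetry of $\B$ and Lemma \ref{level} with $q=p'$,
\[
\mathfrak n(U^I)=\sum_{\W(I,r)}F_Q(U')\le f\Big(\sum_{\W(I,r)}|U'|_Q^{p'}\Big)^{1/p'}\lesssim(r/R)^{b'}f.
\]
This proves \eqref{block}.

Now fix integers $j,k\ge0$ and consider the blocks with $r=2^{-j}R$ and $r'=2^{-k}R$. Each $Q$ and each $Q'$ occurs in boundedly many of them, and $(r'/r)^\gamma=2^{(j-k)\gamma}$. By \eqref{block}, their total contribution to $(\sum(\ell_Q^\gamma|U|_Q)^p)^{1/p}$ is at most
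\[
C\,2^{-j(b'-\gamma)}2^{-k(b+\gamma)}\Big(\sum(\ell_Q^\gamma f_Q)^p\Big)^{1/p}.
\]
By \eqref{bb}, the sum over $j$ and $k$ converges.
\end{proof}

\section{The mixed Dirichlet-Neumann problem for the Brinkman system}\label{mixed}

We consider the problem
\begin{equation}\label{MP}
\left\{\begin{array}{l}
\triangle\bu-\alpha\bu-\nabla\pi=\mathbf 0,\quad\dv\bu=0\ \text{ in }\Omega,\\
\bu=\bh\ \text{ on }S_D,\qquad\bt(\bu,\pi)=\bg\ \text{ on }S_N.
\end{array}\right.
\end{equation}
An \emph{$L_p$-solution} is a solution $U$ with $\MM(U)\in L_p(\partial\Omega)$ which attains the data non-tangentially a.e. By \eqref{green}, an $L_p$-solution with $p\ge4/3$ is the unique weak solution in $H^1\times L_2$.

\subsection{\bf Well-posedness in $L_p$-based spaces}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary and a piecewise $C^1$ dissection, and let $\alpha\ge0$. Then there are numbers $1<p_-<4/3<p_+<2$ with the following property. For every $p\in(p_-,p_+)$ and all $(\bh,\bg)\in H^1_p(S_D)\times L_p(S_N)$, problem \eqref{MP} has a unique $L_p$-solution. It belongs to $B^{1+1/p}_{p,2}(\Omega)\times B^{1/p}_{p,2}(\Omega)$ and satisfies
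\[
\|M(\bu)\|_{L_p(\partial\Omega)}+\|M(\nabla\bu)\|_{L_p(\partial\Omega)}+\|M(\pi)\|_{L_p(\partial\Omega)}\le C\big(\|\bh\|_{H^1_p(S_D)}+\|\bg\|_{L_p(S_N)}\big).
\]
If the dissection is $C^1$, one can take $p_-<8/7$.
\end{theorem}
\begin{proof}
Let $p$ satisfy \eqref{range}. The Besov regularity follows from Theorem \ref{pure}(iii).

\emph{Step 1: reduction to pure problems.} Extend $\bh$ to $H^1_p(\partial\Omega)$, and make its flux zero by adding a multiple of a fixed smooth field whose trace is supported in $S_N$. Subtracting the solution from Theorem \ref{pure}(i), we may assume $\bh=\mathbf 0$. Extend $\bg$ to $S_D$ by a rigid motion, chosen so that the extension is orthogonal to all rigid motions. Let $V=(\bv,\pi_v)$ be the solution from Theorem \ref{pure}(ii) with this traction.

\emph{Step 2: construction of the solution.} Let $\W_N$ be the set of $Q\in\W$ with $\dist(Q,S_N)\le2\ell_Q$. For such $Q$, choose $y_Q\in S_N$ within $3\ell_Q$ of $Q$, and put $T_Q=T(y_Q,8\ell_Q)\supset\Omega\cap3Q$. As $N$ is large, $\partial T_Q\cap\partial\Omega$ misses $\Gamma$ and hence lies in $S_N$. It follows that, for a small $c>0$ and $y\in\partial\Omega\setminus\Gamma$,
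\begin{equation}\label{chi}
\text{on }\overline\Omega\cap B(y,c\delta(y)),\qquad\sum_{Q\in\W_N}\chi_Q=\begin{cases}1&\text{if }y\in S_N,\\0&\text{if }y\in S_D.\end{cases}
\end{equation}
Let $n_Q$ be the $L_p$ norm of $\MM(V)$ on $\partial\Omega\cap B(y_Q,8K^2\ell_Q)$, and put $n_Q=0$ for $Q\notin\W_N$. These balls have bounded overlap, so $\sum n_Q^p\lesssim\|\bg\|_{L_p}^p$. Let $\bc_Q$ be the mean of $\bv$ over $T_Q$. By \eqref{emb} and the Sobolev-Poincar\'e inequality,
\begin{equation}\label{nq}
\begin{gathered}
\big\||\bv|+|\nabla\bv|+|\pi_v|\big\|_{L_{3/2}(T_Q)}\lesssim\ell_Q^{2-2/p}n_Q,\qquad|\bc_Q|\lesssim\ell_Q^{-2/p}n_Q,\\
\ell_Q^{-1}\|\bv-\bc_Q\|_{L_2(T_Q)}\lesssim\ell_Q^{-\gamma}n_Q.
\end{gathered}
\end{equation}
Put $U_Q=(\chi_Q(\bv-\bc_Q),\chi_Q\pi_v)$, and let $G_Q$ be the symmetric part of $(\bv-\bc_Q)\otimes\nabla\chi_Q$. Formula \eqref{green} for $V$, with the test field $\chi_Q\bw$, gives
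\[
\B(U_Q,W)=\int_{S_N}\chi_Q\bg\cdot\bw\,d\sigma-F_Q(W)
\]
for Lipschitz $\bw$ and bounded $\varpi$, where
\[
F_Q(W)=\int_\Omega\Big(\big(\bs(V)\nabla\chi_Q+\alpha\chi_Q\bc_Q\big)\cdot\bw-2G_Q:\nabla\bw+\varpi\tr G_Q\Big)dx.
\]
By \eqref{nq} and the bound for $\|\bw\|_{L_3(\Omega\cap2Q)}$, we have $|F_Q(W)|\lesssim\ell_Q^{-\gamma}n_Q|W|_Q$.

By Proposition \ref{schur}, the solutions with data given by finite partial sums of $\sum_{\W_N}F_Q$ converge in $H^1\times L_2$, locally in $\overline\Omega\setminus\Gamma$, to a pair $Z$. The numbers $a_Q=n_Q+\ell_Q^\gamma|Z|_Q$ satisfy
\begin{equation}\label{aq}
\sum_{Q\in\W}a_Q^p\lesssim\|\bg\|_{L_p}^p.
\end{equation}
Define $U=Z+\sum_{\W_N}U_Q$. Then $\B(U,W)=\int_{S_N}\bg\cdot\bw\,d\sigma$ for all $W\in\X$ as above with compact support disjoint from $\Gamma$. In particular, $U$ solves \eqref{brink}.

\emph{Step 3: the maximal function.} Let $y\in\partial\Omega\setminus\Gamma$ and $O=B(y,c\delta(y))$. If $y\in S_D$, then by \eqref{chi} the pair $U=Z$ is null in $O$. If $y\in S_N$, then in $\Omega\cap O$
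\[
U-V=Z-\Big(\sum_{\W_N}\chi_Q\bc_Q,\,0\Big),\qquad\nabla\sum_{\W_N}\chi_Q\bc_Q=-\sum_{\W_N}(\bv-\bc_Q)\otimes\nabla\chi_Q.
\]
By \eqref{nq}, $U-V$ belongs to $H^1\times L_2$ there, and so it is null in $O$. In both cases the $H^1\times L_2$ norm of the null pair is at most $C\delta(y)^{-\gamma}\sum a_Q$, where the sum runs over the boundedly many $Q$ with $2Q\cap O\ne\emptyset$.

Let $r=c\delta(y)/(8K)$. Lemma \ref{loc} and H\"older's inequality, which together give the factor $r^{2/p-1}r^{-1/2}=r^\gamma$, show that
\[
\|\MM_r(U)\|_{L_p(\partial\Omega\cap B(y,r))}\lesssim\|\MM(V)\|_{L_p(\partial\Omega\cap B(y,r))}+\sum_{2Q\cap O\ne\emptyset}a_Q.
\]
They also show that $U$ attains the data a.e. on $\partial\Omega\cap B(y,r)$. We cover $\partial\Omega\setminus\Gamma$ by such balls with bounded overlap. By \eqref{aq}, the part of $\MM(U)(y)$ coming from points $x$ with $|x-y|<c'\delta(y)$ is bounded in $L_p$ by $C\|\bg\|_{L_p}$, for a small $c'>0$.

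The remaining points $x$ of the approach region satisfy $\dist(x,\partial\Omega)\gtrsim\delta(x)$. If such a point lies in $Q$, interior estimates and \eqref{nq} give
\[
(|\bu|+|\nabla\bu|+|\pi|)(x)\lesssim\ell_Q^{-2/p}\sum_{Q'}a_{Q'},
\]
where $Q'$ runs over boundedly many nearby cubes of comparable size. The boundary points whose approach regions meet $Q$ form a set of measure $O(\ell_Q^2)$. So the $p$-th power of this part of $\MM(U)$ has integral at most $C\sum a_Q^p$. This proves existence and the estimate.

\emph{Step 4: uniqueness.} Let $U$ be an $L_p$-solution with zero data. Given $\ff\in C_c^\infty(\Omega)$, let $W=(\bw,\varpi)\in\X$ be the weak solution with body force $\ff$ and zero boundary data, so that $\dv\bs(W)=\alpha\bw-\ff$. Then
\[
\dv\big(\bs(U)\bw-\bs(W)\bu\big)=\ff\cdot\bu\quad\text{in }\Omega.
\]
Let $r$ be small, and let $\zeta$ be a Lipschitz function with $\zeta=0$ for $\delta<r$, $\zeta=1$ for $\delta>2r$, and $|\nabla\zeta|\le1/r$. Multiply the identity by $\zeta$ and integrate over the approximating domains of \cite[Lemma 2.2]{GKMW}.

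By Lemma \ref{loc}, $\MM(W)$ is square integrable on the support of $\zeta$. Pull the boundary terms back to $\partial\Omega$. By dominated convergence, $\bt(U)$ converges in $L_p$, and $\bt(W)$ converges in $L_2$ on the support of $\zeta$. The fields $\bu$ and $\zeta\bw$ are bounded in $H^1_p(\partial\Omega)$ and $H^1_2(\partial\Omega)$, so by compact embedding they converge in $L_2$ and $L_{p'}$, respectively. The limits of the boundary terms vanish by the boundary conditions. Hence
\[
\Big|\int_\Omega\ff\cdot\bu\,dx\Big|\le\frac1r\int_{\Omega\cap\{r<\delta<2r\}}\big(|\bs(U)||\bw|+|\bs(W)||\bu|\big)dx.
\]
The region of integration is covered by cubes $Q$ with $\ell_Q\simeq r$. Let $m_Q$ be the $L_p$ norm of $\MM(U)$ on $\partial\Omega\cap B(z_Q,Cr)$. By \eqref{emb} and \eqref{korn},
\[
\|\bs(U)\|_{L_{3/2}(\Omega\cap Q)}+\|\bu\|_{L_3(\Omega\cap Q)}\lesssim r^{2-2/p}m_Q.
\]
So the right-hand side above is at most $Cr^{-\gamma}\sum_{\ell_Q\simeq r}m_Q|W|_Q$. Here $\sum m_Q^p\lesssim\|\MM(U)\|_{L_p}^p$, and $W$ is null in a fixed neighborhood of $\Gamma$. By Lemma \ref{level} with $q=p'$, the bound is $O(r^{b'-\gamma})$, which tends to zero by \eqref{bb}. Thus $\bu=\mathbf 0$. Then $\pi$ is constant, and it vanishes by the condition on $S_N$.
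\end{proof}

\subsection{\bf Optimality of the exponent $4/3$}

\begin{theorem}\label{sharp}
Let $\alpha\ge0$ and $4/3<p<\infty$. There are a Lipschitz polyhedron, a dissection of its boundary into faces, and $\bg\in L_p(S_N)$ such that problem \eqref{MP} with $\bh=\mathbf 0$ has no $L_p$-solution.
\end{theorem}
\begin{proof}
Put $a=1-1/p\in(\frac14,1)$ and $\omega=\pi/(2a)<2\pi$. Let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_3)$-plane, and let
\[
\Omega=(-1,1)^3\cap\{\rho>0,\ 0<\theta<\omega\}.
\]
Let $S_D$ be the open face $\theta=0$, and let $S_N$ be the rest of the boundary without $\overline{S_D}$. Put $w=\rho^a\sin a\theta$ if $\alpha=0$, and $w=I_a(\sqrt\alpha\rho)\sin a\theta$ if $\alpha>0$, where $I_a$ is the modified Bessel function.

The field $\bu=w\mathbf e_2$, with zero pressure, is an $H^1$ solution of \eqref{brink}. It vanishes on $S_D$, and its traction vanishes on the face $\theta=\omega$. Near the edge, $|\nabla\bu|\simeq\rho^{-1/p}$. So its traction $\bg$ is in $L_p$ on the faces $x_2=\pm1$, and it is bounded on the remaining faces of $S_N$. An $L_p$-solution with this datum would be the weak solution, and so would have velocity $\bu$. But $|\nabla\bu|^p\simeq\rho^{-1}$ is not integrable on the face $\theta=\omega$.
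\end{proof}

\section{The mixed Dirichlet-Neumann problem for the Lam\'e system}

We normalize the shear modulus to $1$ and let $\lambda\ge0$, which means that the Poisson ratio lies in $[0,\frac12)$. With $\bs(\bu)=2\E(\bu)+\lambda(\dv\bu)\mathbb I$, consider
\begin{equation}\label{LP}
\dv\bs(\bu)=\mathbf 0\ \text{ in }\Omega,\qquad\bu=\bh\ \text{ on }S_D,\qquad\bs(\bu)\boldsymbol\nu=\bg\ \text{ on }S_N.
\end{equation}
Put $\varkappa=(\lambda+3)/(\lambda+1)\in(1,3]$ and $s_0=\frac1\pi\arctan\varkappa^{-1/2}\in[\frac16,\frac14)$.

\begin{theorem}\label{lame}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary and a $C^1$ dissection. There is an open interval containing $\big[\frac4{3+2s_0},\frac1{1-s_0}\big]$, and hence $6/5$, with the following property. For every $p$ in this interval and all $(\bh,\bg)\in H^1_p(S_D)\times L_p(S_N)$, problem \eqref{LP} has a unique solution with $M(\bu),M(\nabla\bu)\in L_p(\partial\Omega)$. The norms of these maximal functions are at most $C(\|\bh\|_{H^1_p(S_D)}+\|\bg\|_{L_p(S_N)})$.
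\end{theorem}
\begin{proof}
We repeat the preceding arguments without the pressure, with the coercive symmetric form $\B(\bu,\bw)=\int_\Omega\bs(\bu):\nabla\bw\,dx$. The $L_2$ estimates for Lemma \ref{loc} are in \cite{DKV}. The solvability of the two pure problems for $1<p\le2$, used in place of Theorem \ref{pure}, is in \cite{DK,MaM}. Solutions are again biharmonic, so Lemma \ref{ucp} holds.

The only substantial change is in Lemma \ref{defect}. We use the scalar product $E:E'+\frac\lambda2\tr E\tr E'$ on symmetric matrices, the Lam\'e extensions $\bu_\pm$ from Appendix \ref{app}, and the symbol
\[
m(\tau)=\Big(\frac{i\tau}{1+it\tau}\Big)^{2s_0},\qquad|\operatorname{Im}m|\le\tan(\pi s_0)\mu=\varkappa^{-1/2}\mu.
\]
Identity \eqref{ident} is unchanged. By \eqref{compare}, its third term has modulus at most
\[
\|S\|_+^2+\varkappa^{-1}\|\E(\bu_+)\|_+^2\le\|S\|_+^2+\|\E(\bu_-)\|_-^2.
\]
So \eqref{bal} holds, and the cross term which follows it is now zero. We obtain \eqref{def-est} with the weight $\delta^{-2s_0}$.

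Proposition \ref{flat} then holds with $\theta^{2s_0}$ in place of $\theta^{1/2}$, and Theorem \ref{decay} holds with some $s\in(s_0,\frac12)$. Lemma \ref{level}, Proposition \ref{schur} and the proof of Theorem \ref{main} use $s$ only through condition \eqref{range}. There the term $-2G_Q:\nabla\bw+\varpi\tr G_Q$ in $F_Q$ is replaced by $-2G_Q:\nabla\bw-\lambda\tr G_Q\dv\bw$, which obeys the same bound. Since $s>s_0\ge\frac16$, the range \eqref{range} contains the stated interval, and this interval contains $6/5$.
\end{proof}

\section{The mixed problem for the semilinear Darcy-Forchheimer-Brinkman system in Besov spaces}

Let $\alpha,\beta\ge0$, and consider
\begin{equation}\label{NP}
\left\{\begin{array}{l}
\triangle\bu-\alpha\bu-\beta|\bu|\bu-\nabla\pi=\ff,\quad\dv\bu=0\ \text{ in }\Omega,\\
\bu=\bh\ \text{ on }S_D,\qquad\bt(\bu,\pi)=\bg\ \text{ on }S_N,
\end{array}\right.
\end{equation}
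with the boundary conditions understood in the weak sense. In \cite[Theorem 7.1]{GKMW} this problem is solved for small data on creased domains.

\begin{theorem}\label{dfb}
Let $\Omega$ and the dissection be as in Theorem \ref{main}, and let $4/3\le p<p_+$, where $p_+$ corresponds to the Stokes system. For all $\ff\in L_p(\Omega)$, $\bh\in H^1_p(S_D)$ and $\bg\in L_p(S_N)$, problem \eqref{NP} has a unique solution in $B^{1+1/p}_{p,2}(\Omega)\times B^{1/p}_{p,2}(\Omega)$. Its trace belongs to $H^1_p(\partial\Omega)$, and its traction belongs to $L_p(\partial\Omega)$.
\end{theorem}
\begin{proof}
Since $p\ge4/3$, the stated space embeds in $H^1\times L_2$. Moreover, $\ff$ and $\bg$ define bounded functionals on $H^1(\Omega)$, and $\bh$ has a solenoidal extension in $H^1(\Omega)$ by Theorem \ref{pure}(i). The functional
\[
\int_\Omega\Big(|\E(\bu)|^2+\frac\alpha2|\bu|^2+\frac\beta3|\bu|^3+\ff\cdot\bu\Big)dx-\int_{S_N}\bg\cdot\bu\,d\sigma
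\]
is continuous, coercive and strictly convex on the solenoidal $H^1$ fields which equal $\bh$ on $S_D$. Its minimizer is its only critical point. The surjectivity of the divergence gives a unique pressure. So \eqref{NP} has exactly one weak solution in $H^1\times L_2$.

As $\bu\in L_6(\Omega)$, the field $\ff+\alpha\bu+\beta|\bu|\bu$ belongs to $L_p(\Omega)$. Its Stokes volume potential lies in $H^2_p(\Omega)\times H^1_p(\Omega)$. Hence the potential belongs to the stated space, and has trace in $H^1_p(\partial\Omega)$ and traction in $L_p(\partial\Omega)$. The difference between $(\bu,\pi)$ and the potential is a weak solution of \eqref{MP} for the Stokes system, with data in $H^1_p(S_D)\times L_p(S_N)$. It therefore coincides with the $L_p$-solution of Theorem \ref{main}, which has the required regularity.
\end{proof}

\appendix
\section{Extensions to a half-space}\label{app}

Let $\ff\in H^{1/2}(\Pi,\R^3)$, let $\xi$ be the Fourier variable in $\Pi$, and put $k=|\xi|$. Denote by $f_1$, $f_\parallel$, $f_\perp$ the components of $\hat\ff(\xi)$ along $\mathbf e_1$, along $\xi/k$, and along the direction orthogonal to both. Put $\zeta=f_1-if_\parallel$. We treat the Stokes system as the case $\lambda=\infty$, $\varkappa=1$. For $x_1>0$ define
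\[
\hat\bu_+(x_1,\xi)=\Big(\hat\ff+\frac{kx_1}\varkappa\,\zeta\Big(\mathbf e_1-i\frac\xi k\Big)\Big)e^{-kx_1},
\]
and, in the Stokes case, $\hat\pi_+=2k\zeta e^{-kx_1}$. Differentiation shows that $\bu_+$ solves the Lam\'e or Stokes system in $H_+$ and has trace $\ff$. The norms of $\nabla\bu_+$ and $\pi_+$ in $L_2(H_+)$, and of $\bu_+$ in $L_2(\{0<x_1<3\})$, are at most $C\|\ff\|_{H^{1/2}}$. At $x_1=0$, the three components of $-\hat\bs\mathbf e_1$ are
\[
2kf_1-\frac{2k\zeta}{\lambda+3},\qquad2kf_\parallel-\frac{2ik\zeta}{\lambda+3},\qquad kf_\perp.
\]
The extension to $H_-$ is obtained by reflection in $\Pi$, which changes the sign of $f_1$.

Let $I_\pm(\xi)$ be the integral over $\pm x_1>0$ of the energy density $2|\widehat{\E(\bu_\pm)}|^2+\lambda|\widehat{\dv\bu_\pm}|^2$, the last term being absent in the Stokes case. Integration by parts gives
\[
I_\pm(\xi)=k\Big(2|f_1|^2+2|f_\parallel|^2+|f_\perp|^2-\frac2{\lambda+3}|f_1\mp if_\parallel|^2\Big).
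\]
Thus, for the Stokes system,
\begin{equation}\label{equal}
I_+(\xi)=I_-(\xi)\qquad\text{for all }\xi.
\end{equation}
For the Lam\'e system we use $|f_1\mp if_\parallel|^2\le2(|f_1|^2+|f_\parallel|^2)$ and $1-\frac2{\lambda+3}=\varkappa^{-1}$, and obtain
\begin{equation}\label{compare}
I_+(\xi)\le\varkappa\,I_-(\xi)\qquad\text{for all }\xi.
\end{equation}

\begin{thebibliography}{99}
\bibitem{Br} R.M. Brown, The mixed problem for Laplace's equation in a class of Lipschitz domains, Comm. Partial Differential Equations 19 (1994), 1217--1233.
\bibitem{BC} R.M. Brown, L.D. Croyle, Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains, arXiv:1902.08843.
\bibitem{BM} R.M. Brown, I. Mitrea, The mixed problem for the Lam\'e system in a class of Lipschitz domains, J. Differential Equations 246 (2009), 2577--2589.
\bibitem{BMMW} R.M. Brown, I. Mitrea, M. Mitrea, M. Wright, Mixed boundary value problems for the Stokes system, Trans. Amer. Math. Soc. 362 (2010), 1211--1230.
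\bibitem{DK} B.E.J. Dahlberg, C.E. Kenig, $L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains, in: Analysis and Partial Differential Equations, Dekker, 1990, 621--634.
\bibitem{DKV} B.E.J. Dahlberg, C.E. Kenig, G.C. Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, Duke Math. J. 57 (1988), 795--818.
\bibitem{DU} H. Dong, M. Ulmer, Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients, arXiv:2603.10973.
\bibitem{Es} G.I. Eskin, Boundary Value Problems for Elliptic Pseudodifferential Equations, Amer. Math. Soc., 1981.
\bibitem{FKV} E.B. Fabes, C.E. Kenig, G.C. Verchota, The Dirichlet problem for the Stokes system on Lipschitz domains, Duke Math. J. 57 (1988), 769--793.
\bibitem{Ga} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations, 2nd ed., Springer, 2011.
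\bibitem{GKMW} R. Gutt, M. Kohr, S.E. Mikhailov, W.L. Wendland, On the mixed problem for the semilinear Darcy-Forchheimer-Brinkman PDE system in Besov spaces on creased Lipschitz domains, Math. Methods Appl. Sci. 40 (2017).
\bibitem{He} I.W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. 53 (1977), 285--294.
\bibitem{Ke} C.E. Kenig, Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems, CBMS Regional Conference Series 83, Amer. Math. Soc., 1994.
\bibitem{KL} R. Khandelwal, Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.
\bibitem{LCB} L. Lanzani, L. Capogna, R.M. Brown, The mixed problem in $L^p$ for some two-dimensional Lipschitz domains, Math. Ann. 342 (2008), 91--124.
\bibitem{MaM} S. Mayboroda, M. Mitrea, The Poisson problem for the Lam\'e system on low-dimensional Lipschitz domains, in: Integral Methods in Science and Engineering, Birkh\"auser, 2006, 137--160.
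\bibitem{MR} V. Maz'ya, J. Rossmann, $L_p$ estimates of solutions to mixed boundary value problems for the Stokes system in polyhedral domains, Math. Nachr. 280 (2007), 751--793.
\bibitem{MM} I. Mitrea, M. Mitrea, The Poisson problem with mixed boundary conditions in Sobolev and Besov spaces in non-smooth domains, Trans. Amer. Math. Soc. 359 (2007), 4143--4182.
\bibitem{MW} M. Mitrea, M. Wright, Boundary value problems for the Stokes system in arbitrary Lipschitz domains, Ast\'erisque 344 (2012).
\bibitem{OB} K.A. Ott, R.M. Brown, The mixed problem for the Laplacian in Lipschitz domains, Potential Anal. 38 (2013), 1333--1364.
\bibitem{OB2} K.A. Ott, R.M. Brown, The mixed problem for the Lam\'e system in two dimensions, J. Differential Equations 254 (2013), 4373--4400.
\bibitem{OKB} K.A. Ott, S. Kim, R.M. Brown, The Green function for the mixed problem for the linear Stokes system in domains in the plane, Math. Nachr. 288 (2015), 452--464.
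\bibitem{Sa1} G. Savar\'e, Regularity and perturbation results for mixed second order elliptic problems, Comm. Partial Differential Equations 22 (1997), 869--899.
\bibitem{Sa2} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{Sh} Z. Shen, The $L^p$ boundary value problems on Lipschitz domains, Adv. Math. 216 (2007), 212--254.
\bibitem{TOB} J.L. Taylor, K.A. Ott, R.M. Brown, The mixed problem in Lipschitz domains with general decompositions of the boundary, Trans. Amer. Math. Soc. 365 (2013), 2895--2930.
\bibitem{Ts} M. Tsopanopoulos, Spectral bounds for the operator pencil of an elliptic system in an angle, preprint.
\end{thebibliography}

\end{document}
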